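\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Chirped pulse-trains of arbitrary velocity in a Kerr medium with dispersion up to the fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-parameter family of exact chirped pulse-trains for a Kerr medium with second-, third-, and fourth-order dispersion. The exact trains known so far all move at one velocity, which is fixed by the medium. The new trains exist at every other velocity, in every medium with nonzero quartic dispersion and nonlinearity. Each is the derivative of a traveling wave of the ordinary nonlinear Schr\"odinger equation. For a given velocity, a train exists precisely when its wave number passes an explicit threshold. We prove that these trains and the unchirped ones exhaust the modulated traveling waves with a meromorphic complex envelope. In particular, the quartic and dipole solitons are the only solitary waves in this class. We also prove, under explicit conditions, that the trains near threshold are orbitally stable against perturbations of the same periodicity.

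\medskip
Keywords: Chirped pulse-train, Kerr medium, Higher-order dispersion, Meromorphic solutions, Orbital stability.
\end{abstract}

\maketitle

\section{Introduction}

Light pulses keep their shape in a waveguide when dispersion is compensated by the Kerr effect. If only second-order dispersion matters, this balance is described by the nonlinear Schr\"odinger equation (NLSE). Its periodic waves are known in closed form, including those with a nontrivial phase \cite{Carr}, and Galilean invariance lets each of them travel at any velocity. Fourth-order dispersion, which can dominate in engineered waveguides \cite{Blanco}, removes this invariance \cite{Widjaja}. Waves of different velocities then have different shapes and must be found separately.

Several exact waves are known for the NLSE extended by third- and fourth-order dispersion. The $\mathrm{sech}^2$ quartic soliton \cite{Karlsson} was generalized to nonzero third-order dispersion by Kruglov and Harvey \cite{KH}. A dipole soliton \cite{Dipole} and a $\mathrm{cn}^2$ train \cite{Kruglov} followed. Recently, Triki and Kruglov \cite{TK} presented trains of the $\mathrm{cn\,dn}$, $\mathrm{sn\,cn}$, and $\mathrm{sn\,dn}$ types. All these waves have a real amplitude, and this assumption forces them to share a single velocity. Solitons with other velocities have been studied numerically and by variational approximation \cite{Widjaja,Tsoy}.

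A real amplitude obeys the stationary Swift--Hohenberg equation. Conte, Ng, and Wong \cite{CNW} found all meromorphic solutions of that scalar equation (see also Ref.~\cite{KS}), so no further elliptic trains can come from a real ansatz. Some exact solutions of the complex Swift--Hohenberg equation are known when its coefficients are constrained \cite{MAA}, and the meromorphic waves of the second-order Ginzburg--Landau equations have been classified \cite{CMNW}. For the extended NLSE, we know of no exact train with a free velocity and no classification for complex envelopes.

This paper supplies both. We obtain chirped trains whose velocity and wave number are independent parameters, with no condition on the second- and third-order dispersion. We determine their domain of existence exactly, and we prove that they complete the list of meromorphic traveling waves. The three families of Ref.~\cite{TK} are the zero-chirp case of the construction, and the parameters of one of them are corrected. All results are analytic.

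Section II reduces the model to an equation for a complex envelope. Section III gives the trains, their threshold, and their unchirped limits. Completeness is proved in Sec.~IV and stability near threshold in Sec.~V. Section VI summarizes the results.

\section{Model and traveling waves}

The field envelope obeys \cite{KH,TK}
\begin{equation}
i\psi_z=\alpha\psi_{\tau\tau}+i\sigma\psi_{\tau\tau\tau}-\epsilon\psi_{\tau\tau\tau\tau}-\gamma|\psi|^2\psi . \label{model}
\end{equation}
Here $z$ is the distance, $\tau$ is the retarded time, $\alpha=\beta_2/2$, $\sigma=\beta_3/6$, and $\epsilon=\beta_4/24$ are the dispersion parameters, and $\gamma$ is the Kerr coefficient. They are real, and we assume only that $\gamma\epsilon\neq0$. We put
\begin{equation}
s=-\mathrm{sgn}(\gamma\epsilon),\qquad \delta=-\frac{\sigma}{4\epsilon},\qquad
q_0=\frac{\sigma(\sigma^2-4\alpha\epsilon)}{8\epsilon^2},\qquad
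\kappa_0=\alpha\delta^2+\sigma\delta^3+\epsilon\delta^4 .
\end{equation}

A traveling wave with inverse velocity $q$ and wave number $\kappa$ has the form
\begin{equation}
\psi=\sqrt{120|\epsilon/\gamma|}\;u(\xi)\,e^{i(\kappa z-\delta\tau)},\qquad \xi=\tau-qz . \label{wave}
\end{equation}
The function $u$ is complex, so any other frequency shift can be absorbed into $u$ and $\kappa$. Substitution in Eq.~(\ref{model}) gives
\begin{equation}
Lu\equiv u''''+60bu''+40iru'+cu=120s|u|^2u, \label{ode}
\end{equation}
where
\begin{equation}
b=\frac{3\sigma^2-8\alpha\epsilon}{480\epsilon^2},\qquad r=\frac{q_0-q}{40\epsilon},\qquad
c=\frac{\kappa_0-\kappa}{\epsilon}\equiv36(C+16b^2). \label{par}
\end{equation}
The medium fixes $b$ and $s$, while $r$ measures the velocity and $C$ the wave number. A nonconstant real $u$ requires $r=0$, that is, $q=q_0$. This is the common velocity found in Refs.~\cite{KH,Dipole,Kruglov,TK}.

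\section{Results and discussion}

\subsection{Chirped pulse-train solutions}

\noindent\textbf{1. Differentiating a wave of the ordinary NLSE}
\medskip

Up to constants, the products $\mathrm{cn\,dn}$, $\mathrm{sn\,dn}$, and $\mathrm{sn\,cn}$ are the derivatives of $\mathrm{sn}$, $\mathrm{cn}$, and $\mathrm{dn}$. A derivative form of these real solutions appears in Ref.~\cite{CNW}. This suggests the ansatz $u=\Phi'$, where $\Phi$ is a complex traveling wave of the ordinary NLSE:
\begin{equation}
\Phi''-2i\lambda\Phi'=2y\Phi,\qquad y=s|\Phi|^2+3b-\lambda^2 , \label{seed}
\end{equation}
with real $\lambda$. Differentiation shows that $s|u|^2-y^2$ and $s\,\mathrm{Im}(\bar\Phi u)-\lambda y$ are constant. We call the first constant $m$ and require the second to equal $r$. With $\ell=\lambda y+r$ and $\nu=\lambda r$, we have
\begin{equation}
s|u|^2=y^2+m,\qquad s\bar\Phi u=\tfrac12y'+i\ell . \label{int}
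\end{equation}
Multiply the second relation by $\Phi$, multiply its conjugate by $u$, and differentiate its real part. These three operations give
\begin{equation}
y'\Phi=2(y-3b+\lambda^2)u-2i\ell\Phi,\qquad y'u=2(y^2+m)\Phi+2i\ell u,\qquad
y''=6y^2-12by+2m-4\nu .
\end{equation}
Starting from $u'=2i\lambda u+2y\Phi$, we then find
\begin{align}
u''&=(6y-12b)u-4ir\Phi,\nonumber\\
y'u'&=(4y^2-12by-4\nu)u+4i(\lambda m-ry)\Phi,\\
u''''&=(6y-12b)u''+12y'u'+6y''u-4iru' .\nonumber
\end{align}
Collecting the coefficients of $u$ and $\Phi$ yields the identity
\begin{equation}
u''''+60bu''+40iru'+36(3m+4\nu+16b^2)u-120s|u|^2u=48i(\lambda m-4br)\Phi . \label{key}
\end{equation}
Thus $u=\Phi'$ solves Eq.~(\ref{ode}) whenever $\lambda m=4br$ and $3m+4\nu=C$. For $r\neq0$ these conditions read
\begin{equation}
m\nu=4br^2,\qquad 3m+4\nu=C . \label{cond}
\end{equation}
They determine $m$ and $\nu$ and impose no relation on the coefficients of Eq.~(\ref{ode}).

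\medskip
\noindent\textbf{2. Intensity and chirp}
\medskip

The squared modulus of the second relation in Eq.~(\ref{int}) gives $y'^2=4F(y)$, where
\begin{equation}
F(y)=(y-3b+\lambda^2)(y^2+m)-\ell^2=y^3-3by^2+(m-2\nu)y+b(4\nu-3m)-r^2 . \label{F}
\end{equation}
Let $r\neq0$, let real $m,\nu$ satisfy Eq.~(\ref{cond}), and put $\lambda=\nu/r$. Suppose that $F$ has three real roots $y_1<y_2<y_3$. Since $F>0$ on $(y_1,y_2)$, the factors $y-3b+\lambda^2$ and $y^2+m$ have one common sign there. We call it the sign of the pair $(m,\nu)$.

If this sign is $s$, choose $\tilde y\in(y_1,y_2)$ and solve Eq.~(\ref{seed}) with
\[
\Phi(0)=|\tilde y-3b+\lambda^2|^{1/2},\qquad s\Phi(0)\Phi'(0)=\sqrt{F(\tilde y)}+i(\lambda\tilde y+r).
\]
These data satisfy Eq.~(\ref{int}). Hence $y$ oscillates between $y_1$ and $y_2$, and $\Phi$ exists for all $\xi$. Equations (\ref{seed}) and (\ref{int}) also give $s\,\mathrm{Im}(\bar uu')=2r(4b-y)$. After a shift of $\xi$, we obtain the pulse-train
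\begin{equation}
u=\sqrt{s(y^2+m)}\;e^{i\theta(\xi)},\qquad \theta'=\frac{2r(4b-y)}{y^2+m},\qquad
y=y_1+(y_2-y_1)\,\mathrm{sn}^2(w\xi,k), \label{train}
\end{equation}
with $w^2=y_3-y_1$ and $k^2=(y_2-y_1)/(y_3-y_1)$. The instantaneous frequency $\delta-\theta'$ is not constant, so the train is chirped. The intensity can vanish only if $m=-16b^2$ and $y=4b$. At such points $\theta$ is understood to jump by $\pi$.

\medskip
\noindent\textbf{3. Domain of existence}
\medskip

Fix $b$ and $r\neq0$, and let $\Gamma$ be the curve $m\nu=4br^2$. We call a point of $\Gamma$ admissible if $F$ has three distinct real roots. Admissible points form open arcs, on each of which the sign is constant. A finite endpoint of an arc is a degenerate point, where $F$ has a real multiple root $y_0$. We first find all degenerate points.

Put $n_0=y_0-3b+\lambda^2$, $M_0=y_0^2+m$, and $\ell_0=\lambda y_0+r$. The equations $F(y_0)=F'(y_0)=0$ become $n_0M_0=\ell_0^2$ and $M_0+2y_0n_0=2\lambda\ell_0$. Hence there is a real $K$ with
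\begin{equation}
\ell_0=Kn_0,\qquad M_0=K^2n_0,\qquad 2y_0=K(2\lambda-K). \label{K}
\end{equation}
For $n_0\neq0$ we take $K=\ell_0/n_0$. For $n_0=0$ we have $\ell_0=M_0=0$, so $\lambda m=4br$ gives $y_0=4b=-4\lambda^2$, and we take $K=4\lambda$. In both cases $K\neq0$, because $r\neq0$.

Define $\rho$ by $2\rho=3(b-y_0)-K^2/4$. Then Eq.~(\ref{K}) gives
\[
K\lambda=y_0+\tfrac12K^2,\qquad r=-K(2\rho+\tfrac32y_0),\qquad m=-K^2(2\rho+y_0),
\]
and the condition $\lambda m=4br$ reduces to
\begin{equation}
K^2\rho=15(y_0+\rho)^2+\rho^2 . \label{pos}
\end{equation}
The right side is positive since $r\neq0$, so $\rho>0$. The third root of $F$ is $3b-2y_0=y_0+2\rho+K^2/4$. Therefore \emph{only the two lower roots can merge when $r\neq0$}. Writing $y_0=-2\rho t$, we obtain
\begin{align}
K^2&=4\rho(15t^2-15t+4), & b&=\rho(5t-2)(t-1), & r&=K\rho(3t-2),\nonumber\\
m&=2\rho K^2(t-1), & \nu&=2\rho^2(5t-2)(3t-2)^2, & M_0&=4\rho^2(2t-1)(3t-2)(5t-4). \label{deg}
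\end{align}

At most two pairs $(\rho,t)$ correspond to given $b$ and $r$. For $b=0$ they have $t=2/5$ and $t=1$. For $b\neq0$ we have $r^2/b^3=R(t)$, where
\begin{equation}
R=\frac{4(15t^2-15t+4)(3t-2)^2}{(5t-2)^3(t-1)^3},\qquad
\frac{R'}{R}=-\frac{6(5t^2-5t+2)(15t^2-17t+5)}{(15t^2-15t+4)(3t-2)(5t-2)(t-1)} .
\end{equation}
The three quadratics here are positive. So $R$ is strictly monotone on each of the four intervals separated by $t=2/5$, $2/3$, and $1$. The two outer intervals have $b>0$ and the two inner ones have $b<0$, which proves the count.

Next we examine the four ends of $\Gamma$. As $m\to+\infty$ or $\nu\to-\infty$, the cubic becomes monotone and the points are not admissible. As $m\to-\infty$ or $\nu\to+\infty$, there are three real roots, with $y_1\sim-\sqrt{2\nu-m}$ and $y_2=O(1)$. Evaluating $y^2+m$ at $y_1/2$ shows that the sign is $-1$ in the first case and $+1$ in the second. For $b=0$, the crossing point $m=\nu=0$ is not admissible. Hence for each $s$ there is an unbounded admissible arc $\Gamma_s$ of sign $s$, which ends at a degenerate point.

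To exclude other arcs, move from a degenerate point along $(me^{\eta},\nu e^{-\eta})$. The local maximum of $F$ changes at the rate
\begin{equation}
m(y_0-3b)+2\nu(y_0-2b)=-2\rho M_0(15t^2-17t+5).
\end{equation}
If $M_0\neq0$, exactly one side is admissible, and its sign is that of $M_0$. The endpoints of $\Gamma_+$ and $\Gamma_-$ are then distinct and account for both degenerate points. If $M_0=0$, then $r^2=-16b^3$ and $t$ is $1/2$ or $4/5$. Both values give $(m,\nu)=(-16b^2,4b^2)$, so the two arcs meet at the only degenerate point. In neither case is there a further arc.

Finally, $D=4\nu-3m$ equals $8\rho^2(12t^2-13t+4)>0$ at a degenerate point. Moving outward on $\Gamma_s$, along $(me^{-s\eta},\nu e^{s\eta})$, we have $dC/d\eta=sD$ and $dD/d\eta=sC$. For $b\le0$ both arcs have $m\le0\le\nu$, so $D>0$. For $b>0$ both $m$ and $\nu$ have the sign $s$, so $D$ increases and again stays positive. Thus $sC$ increases strictly to $+\infty$ along $\Gamma_s$. Since $D^2=C^2-48m\nu$, we have proved the following.

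\medskip
\noindent\textbf{Result 1.} \emph{Let $\gamma\epsilon\neq0$ and $q\neq q_0$. Determine $\rho>0$ and $t$ from}
\begin{equation}
b=\rho(5t-2)(t-1),\qquad r^2=4\rho^3(15t^2-15t+4)(3t-2)^2,\qquad s(2t-1)(3t-2)(5t-4)\ge0, \label{thr}
\end{equation}
\emph{and put}
\begin{equation}
C_*=8\rho^2(90t^3-168t^2+101t-20),\qquad \kappa_*=\kappa_0-36\epsilon(C_*+16b^2).
\end{equation}
\emph{Equation (\ref{model}) has a pulse-train of the form (\ref{wave}), (\ref{train}) if and only if $\gamma(\kappa-\kappa_*)>0$. Its parameters are unique:}
\begin{equation}
m=\frac{C-D}{6},\qquad \nu=\frac{C+D}{8},\qquad D=\sqrt{C^2-192br^2}.
\end{equation}

The solution of Eq.~(\ref{thr}) is unique unless $r^2=-16b^3$, where the two solutions give the same $C_*$. Apart from that case, the train tends at threshold to the continuous wave $|M_0|^{1/2}e^{iK\xi}$. The intensity has two humps in a period of $y$ exactly when $y_1<0<y_2$. Since $F(0)=bD-r^2$ and $y_3>b$, this happens exactly when $bD>r^2$.

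As an example, take a pure quartic medium, $\alpha=\sigma=0$. Here $q_0=0$, so the unchirped trains are at rest in the retarded frame. For $r^2=12$ and $m-2\nu=-13$ we have $F=(y+3)(y+1)(y-4)$, and $y=-3+2\,\mathrm{sn}^2(\sqrt7\,\xi,\sqrt{2/7})$. This gives moving trains with $|u|^2=y^2$ and $C=26$ if $\gamma\epsilon<0$, and with $|u|^2=13-y^2$ and $C=-39$ if $\gamma\epsilon>0$.

\subsection{Unchirped trains, quartic and dipole solitons}

At $r=0$, Eq.~(\ref{cond}) gives $\nu=0$ or $m=0$. We define $F$ by the last expression in Eq.~(\ref{F}) and now allow $y_2=y_3$, that is, $k=1$.

For $\nu=0$ we have $F=(y-3b)(y^2+m)$. Also $y-y_1=k^2w^2\mathrm{sn}^2$, $y-y_2=-k^2w^2\mathrm{cn}^2$, and $y-y_3=-w^2\mathrm{dn}^2$, with argument $w\xi$. According as $3b$ equals $y_1$, $y_2$, or $y_3$, the relation $su^2=y^2+m$ gives
\begin{align}
u&=kw^2\,\mathrm{cn\,dn}, & s&=1, & 6b&=-(1+k^2)w^2, & C&=-\tfrac34(1-k^2)^2w^4, \label{a}\\
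u&=kw^2\,\mathrm{sn\,dn}, & s&=-1, & 6b&=(2k^2-1)w^2, & C&=-\tfrac34w^4, \label{b}\\
u&=k^2w^2\,\mathrm{sn\,cn}, & s&=-1, & 6b&=(2-k^2)w^2, & C&=-\tfrac34k^4w^4. \label{c}
\end{align}
They are solutions by Eq.~(\ref{key}) with $\lambda=0$. The first two agree with Ref.~\cite{TK}. The third corrects Eqs.~(22)--(24) of the arXiv text of that paper. The factor $4-3k^2$ in the width and amplitude should be $2-k^2$, the amplitude should contain $k^2$ in place of $k$, and the wave number follows from Eq.~(\ref{c}). The two versions coincide at $k=1$.

For $m=0$ we obtain $u=y$ with $s=1$, which is the $\mathrm{cn}^2$ train \cite{MAA,CNW,Kruglov}. A double root $y_0$ of $F$ then satisfies
\[
2\nu=3y_0(y_0-2b),\qquad y_0(2y_0^2-9by_0+12b^2)=0 .
\]
The only real solution is $y_0=\nu=0$. So all solitary waves at $r=0$ in this list arise from Eqs.~(\ref{a})--(\ref{c}) with $k=1$. They are the quartic and dipole solitons \cite{KH,Dipole},
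\begin{equation}
u=w^2\mathrm{sech}^2w\xi\quad(s=1,\ w^2=-3b),\qquad
u=w^2\mathrm{sech}\,w\xi\,\tanh w\xi\quad(s=-1,\ w^2=6b). \label{sol}
\end{equation}

\section{Completeness of the pulse-train solutions}

We now drop the ansatz. Let $u$ solve Eq.~(\ref{ode}) on the real line, with $|u|$ not constant, and suppose that $u$ extends meromorphically to the complex plane. This covers every envelope that is rational in exponentials and elliptic functions of $\xi$. We follow Eremenko's idea of deducing periodicity from the uniqueness of Laurent series \cite{Eremenko}, which was applied to the real case in Ref.~\cite{CNW}. Growth is controlled by a rescaling argument of Zalcman's type \cite{Zalcman}.

Put $v(\xi)=s\,\overline{u(\bar\xi)}$, $M=uv$, and $W=(u'v-uv')/2$. Then $Lu=120Mu$, and $v$ obeys the same equation with $r$ replaced by $-r$. This system has the first integrals
\begin{align}
J&=u'''v-u''v'+u'v''-uv'''+120bW+40irM,\nonumber\\
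H&=u'''v'+u'v'''-u''v''+60bu'v'+cM-60M^2 .
\end{align}

\medskip
\noindent\textbf{1. All poles have the same expansion}
\medskip

Let $u$ or $v$ have a pole at $\xi_0$, and put $x=\xi-\xi_0$. The equations force $M$ to have a pole of order four. Thus $u$ and $v$ have orders $-2+d$ and $-2-d$, with $d$ an integer. Comparing the leading terms of $u''''/u$ and $v''''/v$ gives $d(d^2+11)=0$. Hence $d=0$ and $M\sim x^{-4}$. After replacing $(u,v)$ by $(au,v/a)$ with a constant $a$, we have
\[
u=\sum_{j\ge0}u_jx^{j-2},\qquad v=\sum_{j\ge0}v_jx^{j-2},\qquad M=\sum_{j\ge0}\mu_jx^{j-4},\qquad u_0=v_0=1 .
\]
With $f_j=(j-2)(j-3)(j-4)(j-5)$, the coefficients satisfy
\begin{equation}
f_ju_j+60b(j-4)(j-5)u_{j-2}+40ir(j-5)u_{j-3}+cu_{j-4}=120\sum_{l=0}^j\mu_lu_{j-l}, \label{rec}
\end{equation}
and likewise for $v_j$, with $-r$.

These equations express $(f_j-360)(u_j+v_j)$ and $(f_j-120)(u_j-v_j)$ through earlier coefficients. For $j\ge1$, only $u_7-v_7$ and $u_8+v_8$ remain free. But $J=154(u_7-v_7)+\cdots$ and $H=-684(u_8+v_8)+\cdots$, where the dots involve earlier coefficients. The series are therefore determined by $J$ and $H$, and are the same at every pole.

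It follows that the difference of any two poles is a period of all products $u^{(j)}v^{(l)}$. The poles, if there are any, form one coset $\xi_0+\Lambda$ of a discrete group $\Lambda$. Moreover, the pair $(v(-x),u(-x))$ solves the system with the same $J$ and $H$. Thus $v_j=(-1)^ju_j$, and $M$, $W$, and $u'v'$ are even in $x$.

\medskip
\noindent\textbf{2. Boundedness away from the poles}
\medskip

We claim that
\[
N(\xi)=\max_{0\le j,l\le3}\big|u^{(j)}(\xi)v^{(l)}(\xi)\big|^{1/(4+j+l)}
\]
is bounded on the set of points at distance at least $2\Delta$ from the poles, for each $\Delta>0$. Suppose instead that $N(\zeta_n)\to\infty$ on this set. Let $\xi_n$ maximize $(\Delta-|\xi-\zeta_n|)N(\xi)$ on the disc $|\xi-\zeta_n|\le\Delta$. Put $N_n=N(\xi_n)$ and $\Delta_n=\Delta-|\xi_n-\zeta_n|$. Then $\Delta_nN_n\to\infty$, and $N\le2N_n$ for $|\xi-\xi_n|\le\Delta_n/2$. Define
\[
U_n(x)=a_nN_n^{-2}u(\xi_n+x/N_n),\qquad V_n(x)=a_n^{-1}N_n^{-2}v(\xi_n+x/N_n).
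\]
By the definition of $N_n$, we can choose $a_n$ so that $\max_{j\le3}|U_n^{(j)}(0)|=\max_{l\le3}|V_n^{(l)}(0)|=1$.

On discs whose radii tend to infinity we have $|U_nV_n|\le16$. There $U_n$ and $V_n$ solve linear equations with bounded coefficients and bounded initial data. A subsequence converges locally uniformly to nonzero entire functions $U,V$, with $U''''=120U^2V$. The products $UV$ and $U'V$ are bounded and hence constant. So $U\propto e^{px}$ and $V\propto e^{-px}$, with $p^4=120UV\neq0$. But the rescaled first integral gives $4p^3UV=\lim N_n^{-7}J=0$. This contradiction proves the claim.

\medskip
\noindent\textbf{3. Identification of the wave}
\medskip

Since $M$ is not constant, the claim and Liouville's theorem show that it has poles. They are nonreal and come in conjugate pairs. Hence $\Lambda$ is invariant under conjugation and contains $\bar\xi_0-\xi_0\neq0$. As $\Lambda$ is discrete, the poles keep a positive distance from the real axis. Let $\wp$ be the Weierstrass function of $\Lambda$, with invariants $g_2,g_3$. If $\Lambda$ has rank one, $\wp$ is its hyperbolic degeneration. The function $y=\wp(\xi-\xi_0)+b$ is real and bounded on the real axis.

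Using $v_j=(-1)^ju_j$ in Eq.~(\ref{rec}), we find
\[
u_1=0,\quad u_2=b,\quad u_3=-\frac{2ir}{3},\quad u_4=\frac{C+6b^2}{10},\quad u_5=\frac{4ibr}{3},\quad
u_6=\frac57b(b^2-u_4)-\frac{5r^2}{63}.
\]
Consequently,
\begin{align}
M&=x^{-4}+2bx^{-2}+(b^2+2u_4)+\tfrac27(5b^3+2bu_4+r^2)x^2+O(x^4),\nonumber\\
y^2&=x^{-4}+2bx^{-2}+(b^2+\tfrac1{10}g_2)+(\tfrac1{10}bg_2+\tfrac1{14}g_3)x^2+O(x^4), \label{exp}\\
W&=-2ir(x^{-2}-3b)+O(x^2).\nonumber
\end{align}
The functions $M-y^2$ and $W+2iry$ are entire and bounded. Therefore
\begin{equation}
M=y^2+m,\qquad W=2ir(4b-y), \label{MW}
\end{equation}
with a real constant $m$. Define $\nu=(C-3m)/4$. Comparing terms in Eq.~(\ref{exp}) gives
\[
g_2=4(3b^2-m+2\nu),\qquad g_3=8b^3+8b(m-\nu)+4r^2 .
\]
This says that $y'^2=4F(y)$, with $F$ the last expression in Eq.~(\ref{F}).

The even function $u'v'$ is a polynomial in $y$, by the same Liouville argument. Also
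\[
(y^2+m)\,u'v'=\tfrac14M'^2-W^2=4\left[y^2F(y)+r^2(y-4b)^2\right].
\]
The remainder of the bracket on division by $y^2+m$ has linear term $2(m\nu-4br^2)y$. It must vanish, so Eq.~(\ref{cond}) holds.

Since $y$ is real, bounded, and nonconstant, $F$ has real roots $y_1<y_2\le y_3$, and $y$ ranges between $y_1$ and $y_2$. For $r\neq0$, the case $y_2=y_3$ was excluded after Eq.~(\ref{pos}). Finally, Eq.~(\ref{MW}) fixes $|u|$ and $u'/u=(M'/2+W)/M$, and so fixes $u$ up to a constant phase.

Conversely, the trains (\ref{train}) are meromorphic. Indeed, $\phi=e^{-i\lambda\xi}\Phi$ obeys the Lam\'e equation $\phi''=(2\wp+2b-\lambda^2)\phi$. Its exponents at each pole are $-1$ and $2$, and no logarithm occurs because $\wp$ is even. We arrive at the following classification.

\medskip
\noindent\textbf{Result 2.} \emph{Up to a shift and a constant phase, the traveling waves of Eq.~(\ref{model}) with nonconstant intensity and meromorphic envelope are these. For $q\neq q_0$ there is exactly one, the train (\ref{train}), if $\gamma(\kappa-\kappa_*)>0$, and there is none otherwise. For $q=q_0$ they are the waves of Sec.~III\,B. The only ones with nonperiodic intensity are the two solitons (\ref{sol}).}
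\medskip

This class thus contains no dark or gray soliton and no soliton with $q\neq q_0$. Moving solitons such as those studied in Refs.~\cite{Widjaja,Tsoy} cannot be meromorphic. Envelopes with branch points in the complex plane are not covered by Result 2.

\section{Stability of the pulse-train solutions}

Let $T$ be the period of $y$ and $\tilde K$ the mean of $\theta'$. We work in the space $X$ of locally $H^2$ functions with $f(\xi+T)=e^{i\tilde KT}f(\xi)$, and write $\langle f,h\rangle=\int_0^T\bar fh\,d\xi$. A train is orbitally stable if solutions that start near it in $X$ stay, for all $z$, near the set of its shifts and phase rotations. We use the energy method \cite{GSS}, as Gallay and Haragus did for the ordinary NLSE \cite{GH}.

In the frame (\ref{wave}), the evolution equation is $iu_z=-\epsilon(Lu-120s|u|^2u)$. It is locally well posed in $X$, since the linear flow is unitary and the cubic term is locally Lipschitz. It conserves
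\[
\mathcal N=\langle u,u\rangle,\qquad \mathcal P=\mathrm{Im}\langle u,u'\rangle,\qquad
\mathcal S=\langle u,Lu\rangle-60s\int_0^T|u|^4d\xi .
\]
The train is a critical point of $\mathcal S$, with quadratic form
\begin{equation}
Q(f)=\langle f,Lf\rangle-120s\int_0^T\left[|u|^2|f|^2+2(\mathrm{Re}\,\bar uf)^2\right]d\xi .
\end{equation}

We first evaluate $Q$ at threshold. Assume $M_0\neq0$, $t>2/7$, and $t\neq2$, and rescale so that $\rho=1$. The limiting modulation frequency $\omega=2\pi/T$ obeys $\omega^2=-2F''(y_0)=12(5t^2-5t+2)$. Put $a_\pm=t\omega\pm K(2-t)$ and $g=120M_0=60a_+a_-$. For $f=e^{iK\xi}\sum h_ne^{in\omega\xi}$ we obtain
\[
\frac QT=-2g(\mathrm{Re}\,h_0)^2+\sum_{n\ge1}Q_n,\qquad
Q_n=(E_n+O_n)|h_n|^2+(E_n-O_n)|h_{-n}|^2-g|h_n+\bar h_{-n}|^2 .
\]
Here $E_n\pm O_n$ is the increment of $p^4-60bp^2-40rp$ from $p=K$ to $p=K\pm n\omega$. By Eq.~(\ref{deg}),
\[
E_n=n^2\omega^2\left[(n^2-1)\omega^2+120t^2\right],\qquad O_n=4Kn\omega\left[(n^2-1)\omega^2+30t(2-t)\right].
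\]
It follows that $Q_1=60|a_+h_1-a_-\bar h_{-1}|^2$. The determinant of $Q_n$ is
\begin{equation}
E_n(E_n-2g)-O_n^2=n^2(n^2-1)\omega^4\left\{1920(7t-2)+(n^2-4)\omega^2\left[(n^2-9)\omega^2+240t+32\right]\right\}.
\end{equation}
This is positive for every $n\ge2$. As $E_n>0$, we get $E_n>2g$, so the trace $2(E_n-g)$ is positive too. Thus $Q_n$ is positive definite for $n\ge2$, with eigenvalues of order $n^4$.

Now approach the threshold, so that $\eta=(y_2-y_1)/2\to0$. Then $y=(y_1+y_2)/2-\eta\cos(2\pi\xi/T)+o(\eta)$ in $C^1$, and Eq.~(\ref{train}) gives
\[
\frac1\eta\left(\frac{u'}{u}-i\tilde K\right)\longrightarrow\frac{i}{M_0}\left(a_-e^{i\omega\xi}-a_+e^{-i\omega\xi}\right).
\]
The conditions $\langle u,f\rangle=\langle u',f\rangle=0$ therefore tend to $h_0=0$ and $a_-h_1=a_+h_{-1}$. Together with $Q_1=0$ they force $h_{\pm1}=0$, because $a_+^2-a_-^2=4tK\omega(2-t)\neq0$. So the limiting form is coercive in $H^2$ on the limiting subspace.

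Writing $f=e^{i\tilde K\xi}h(2\pi\xi/T)$ places all these forms and subspaces in one fixed space, where they vary continuously. Hence, near threshold, $Q$ is coercive on the subspace $\langle u,f\rangle=\langle u',f\rangle=0$.

Consider the conserved functional
\[
\mathcal S+B\left[(\mathcal N-\mathcal N(u))^2+(\mathcal P-\mathcal P(u))^2\right],\qquad B>0 .
\]
Write a nearby state as $u+f$, with the shift and phase chosen to minimize the $L^2$ norm of $f$. Then $\mathrm{Im}\langle u,f\rangle=\mathrm{Re}\langle u',f\rangle=0$, and the functional exceeds its value at $u$ by
\[
Q(f)+4B\left(|\langle u,f\rangle|^2+|\langle u',f\rangle|^2\right)+O(\|f\|_{H^2}^3).
\]
For large $B$ the quadratic part is coercive. Conservation then keeps $f$ small for all $z$, which proves the following.

\medskip
\noindent\textbf{Result 3.} \emph{Let $r\neq0$ and $r^2\neq-16b^3$, and let the solution of Eq.~(\ref{thr}) satisfy $t>2/7$ and $t\neq2$. Then the trains (\ref{train}) with $\kappa$ sufficiently close to $\kappa_*$ are orbitally stable in $X$.}
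\medskip

The condition $t>2/7$ holds automatically if $\gamma\epsilon<0$ or $8\alpha\epsilon\ge3\sigma^2$. Such media support stable chirped trains at all but finitely many velocities. In the remaining case, $\gamma\epsilon>0$ and $b>0$, the condition reads $r^2>R(2/7)b^3=(9016/125)b^3$. The excluded value $t=2$ corresponds to $\gamma\epsilon<0$ and $r^2=17b^3/4$.

\section{Conclusion}

Exact pulse-trains of the extended NLSE need not share one velocity. Differentiating traveling waves of the ordinary NLSE produces chirped trains with any inverse velocity $q\neq q_0$ and any wave number beyond an explicit threshold, in every medium with $\gamma\epsilon\neq0$. Together with the unchirped waves, they are all the modulated traveling waves with a meromorphic envelope. Within this class the velocity remains locked only for the unchirped waves, which include the only two solitons. Under the conditions of Result 3, the new trains are orbitally stable near threshold. Their stability far from threshold, and against perturbations of longer period, remains open.

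\end{document}
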